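\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\newtheorem*{conj}{Conjecture (Li-Wu-Zheng)}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\lambda}

\begin{document}
\title[positive quadratic bisectional curvature]{Non-homogeneous compact K\"ahler manifolds with positive quadratic bisectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Fermat cubic of dimension $n\geq 2$ carries a K\"ahler metric of positive quadratic bisectional curvature if and only if $n\geq 5$. Li, Wu and Zheng conjectured that a compact, simply-connected, locally irreducible K\"ahler manifold with nonnegative quadratic bisectional curvature is biholomorphic to a K\"ahler $C$-space. Their conjecture therefore fails in every dimension $n\geq5$. We also show that it holds for $n\leq 3$.
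\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a K\"ahler manifold. To a unitary frame $\{e_1,\ldots,e_n\}$ at a point and a vector $x\in\mathbb{R}^n$ one attaches the number
$$ QB(x)=\sum_{a,b=1}^n R_{a\bar a b\bar b}\,(x_a-x_b)^2 .$$
The metric has {\em nonnegative quadratic bisectional curvature}, written $QB\geq 0$, if this number is never negative \cite{WYZ}. It has $QB>0$ if the number is positive whenever the $x_a$ are not all equal.

Nonnegative bisectional curvature implies $QB\geq0$, and so does nonnegative orthogonal bisectional curvature. By the theorems of Mok \cite{Mok}, Chen \cite{Chen} and Gu-Zhang \cite{GZ}, the only compact simply-connected complex manifolds that support either of these two stronger conditions are the Hermitian symmetric spaces. Li, Wu and Zheng \cite{LWZ} showed that $QB\geq 0$ allows more: it holds on the $7$-dimensional space $(B_3,\alpha_2)$, which is not symmetric. This space is a K\"ahler $C$-space, that is, a compact simply-connected homogeneous K\"ahler manifold. They went on to propose a conjecture in three parts, whose second part says that all examples are of this kind.

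\begin{conj}
A compact, simply-connected, locally irreducible K\"ahler manifold with $QB\geq0$ is biholomorphic to a K\"ahler $C$-space with $b_2=1$.
\end{conj}

Chau and Tam \cite{CT1} proved that such a manifold is Fano, and it has $b_2=1$ because its harmonic $(1,1)$ forms are parallel. In \cite{CT2} they determined which K\"ahler $C$-spaces with $b_2=1$ have $QB\geq0$, or $QB>0$, for their canonical metrics. Their list refutes the first and third parts of the conjecture in \cite{LWZ}, which concern the canonical metrics, but it leaves the statement above open.

For related curvature conditions, non-homogeneous examples are known. Ni, Wang and Zheng \cite{NWZ} found some with positive orthogonal Ricci curvature, a condition weaker than $QB>0$. Recently Li and Petersen \cite{LP} found some that disprove the analogous conjecture of Ni and Zheng \cite{NZ} for the cross quadratic bisectional curvature. These examples are projective bundles with $b_2\geq2$, so they have no locally irreducible metric with $QB\geq 0$. As far as we know, every compact simply-connected locally irreducible example with $QB\geq0$ found so far is biholomorphic to a $C$-space.

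In this note we disprove the conjecture by means of the Fermat hypersurfaces
$$ M^n_d=\{z_1^d+\cdots+z_{n+2}^d=0\}\subset\PP^{n+1}. $$

\begin{main}
Let $n\geq 2$. The Fermat cubic $M^n_3$ admits a K\"ahler metric with $QB>0$ if and only if $n\geq 5$.
\end{main}

The condition $QB>0$ is open, so it passes to nearby hypersurfaces.

\begin{cor}
For every $n\geq5$, all cubic hypersurfaces sufficiently close to $M^n_3$ admit K\"ahler metrics with $QB>0$. They are simply-connected and locally irreducible, have finite automorphism groups, and depend on $\binom{n+2}{3}$ moduli. In particular, the Conjecture is false in every dimension $n\geq 5$.
\end{cor}

The tangent bundle of $M^n_3$ is not nef, so these examples do not affect the generalized Hartshorne conjecture that motivated \cite{LWZ}. Two further results complete the picture. The first says that every degree occurs, and the second that little room is left to lower the dimension.

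\begin{thmA}
Let $d\geq 3$. If $n\geq(2d-2)^{2d-2}$, the restriction of the Fubini-Study metric to $M^n_d$ has $QB>0$. If $2\leq n\leq 2d-2$, no K\"ahler metric on $M^n_d$ has $QB>0$.
\end{thmA}

\begin{thmB}
The Conjecture is true for $n\leq3$. A compact, simply-connected, locally irreducible K\"ahler manifold of dimension at most $3$ with $QB\geq0$ is biholomorphic to a projective space or to the quadric $\mathbb{Q}^3$.
\end{thmB}

Thus the Conjecture is decided in all dimensions except $n=4$, which we leave open. Under the stronger hypothesis $QB>0$, Theorem B is contained in the classification of threefolds with positive orthogonal Ricci curvature in \cite{NWZ}.

The Fubini-Study metric cannot give the Main Theorem, since it fails to have $QB\geq0$ on $M^n_3$ for $5\leq n\leq12$ (Remark \ref{rem:FS}). We use instead a K\"ahler quotient of the negatively curved metric $\sum_j(1+|z_j|^2)^{1/2}|dz_j|^2$ on $\C^{n+2}$. For large $|z_j|$ this metric is nearly Euclidean in the variable $z_j^{3/2}$, and in these variables the cubic is a quadric. This keeps the second fundamental form small, at the cost of some negative curvature in the ambient space. In \S2 we reduce $QB>0$ to one scalar inequality for each coordinate. In \S3 we estimate the terms of that inequality, and in \S4 we verify it. The obstructions in low dimensions are treated in \S5.

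\section{The curvature of K\"ahler quotient metrics on hypersurfaces}

Throughout, $N=n+2$. Let $\gamma\geq1$ be a smooth function on $[0,\infty)$. Write $y_j=|z_j|^2$, and give $\C^N$ the product metric
$$ \tilde g=\sum_{j=1}^N\gamma(y_j)\,|dz_j|^2 .$$
It has the smooth potential $\Psi=\sum_j\psi(y_j)$, where $y\psi'(y)=\int_0^y\gamma$. Let $\xi=\sum_j z_j\,\partial/\partial z_j$ be the Euler field, and put
$$ \mu=\xi\Psi=\sum_j\int_0^{y_j}\gamma,\qquad \Phi=|\xi|^2=\sum_j y_j\gamma(y_j). $$

Fix a constant $c>0$. For $z\neq0$, the function $s\mapsto\Psi(e^{s/2}z)-cs$ on $\mathbb{R}$ has first derivative $\mu(e^{s/2}z)-c$ and second derivative $\Phi(e^{s/2}z)>0$. The first derivative increases from $-c$ to $\infty$. Hence every point of $\PP^{N-1}$ has a representative $p$ with $\mu(p)=c$, and
$$ K(z)=\min_{s\in\mathbb{R}}\big(\Psi(e^{s/2}z)-cs\big) $$
is smooth on $\C^N\setminus\{0\}$. Since $K(\zeta z)=K(z)+c\log|\zeta|^2$ for $\zeta\in\C^*$, the form $\sqrt{-1}\,\partial\bar\partial K$ descends to a closed $(1,1)$ form $\omega$ on $\PP^{N-1}$. This is the usual description of a K\"ahler quotient by its potential \cite{HKLR}. For $\gamma=1$ it gives $c$ times the Fubini-Study form.

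The next formula is the K\"ahler version of O'Neill's formula \cite{ON}; see \cite{Lee} for a recent use of K\"ahler reduction in proving curvature positivity. We include a proof in the form that we need.

\begin{prop}\label{pr:quot}
Let $M\subseteq\PP^{N-1}$ be a complex submanifold, and let $Y\subseteq\C^N\setminus\{0\}$ be the cone over $M$, with the metric induced by $\tilde g$. Let $p\in Y$ satisfy $\mu(p)=c$, and let $T$ be the orthogonal complement of $\xi$ in $T^{1,0}_pY$. Then $\omega|_M$ is a K\"ahler metric, and the projection maps $T$ isometrically onto $T^{1,0}_{[p]}M$. In a unitary basis $\{e_a\}$ of $T$, the curvature of $M$ is
$$ R_{a\bar b k\bar l}=R^Y_{a\bar b k\bar l}+\frac1\Phi\big(\theta_{a\bar b}\theta_{k\bar l}+\theta_{a\bar l}\theta_{k\bar b}\big),\qquad \theta_{a\bar b}=\langle\tilde\nabla_{e_a}\xi,e_b\rangle . $$
\end{prop}

\begin{proof}
Choose holomorphic coordinates $(w_0,w)$ on $Y$, centered at $p$, in which the metric $g^Y$ is the identity up to terms of second order. Arrange that at $p$ the vector $\partial/\partial w_0$ is proportional to $\xi$ and $\partial/\partial w_a=e_a$ for $a\geq1$. The slice $\sigma(w)=(0,w)$ is transverse to $\xi$. So $w$ is a coordinate system on $M$, and $K\circ\sigma$ is a potential for $\omega|_M$.

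Since $\xi$ is holomorphic, $\mu_{\bar b}=\sum_{i\geq 0} g^Y_{i\bar b}\,\xi^i$. Therefore, at $p$ and for $a,b\geq1$,
$$ \mu_{\bar b}=0,\qquad \mu_{\bar a\bar b}=0,\qquad \mu_{a\bar b}=\partial_a\xi^b=\theta_{a\bar b}. $$
As $\mu$ is real, $\mu(\sigma(w))-c=Q+O(|w|^3)$ with $Q=\sum\theta_{a\bar b}w_a\bar w_b$. The minimum that defines $K(\sigma(w))$ is then attained at $s=-Q/\Phi(p)+O(|w|^3)$, and Taylor expansion in $s$ gives
$$ K(\sigma(w))=\Psi(\sigma(w))-\frac{Q^2}{2\Phi(p)}+O(|w|^5). $$
It follows that $g_{a\bar b}=\delta_{ab}+O(|w|^2)$. Hence $R_{a\bar bk\bar l}=-\partial_a\partial_{\bar b}\partial_k\partial_{\bar l}(K\circ\sigma)$ at $w=0$, which is the stated formula.
\end{proof}

Now let $M=M^n_d$, so that $Y$ is defined by $f=\frac1d\sum z_j^d$. We take components in the unitary frame $\gamma(y_j)^{-1/2}\partial/\partial z_j$ of $\C^N$. The only Christoffel symbols of $\tilde g$ are $\Gamma^j_{jj}=\bar z_j\gamma'(y_j)/\gamma(y_j)$. Thus $\tilde\nabla\xi$ and $\tilde\nabla df$ are diagonal, with entries $\theta_j$ and $H_j$, and the only curvature components of $\tilde g$ are $\tilde R_{j\bar jj\bar j}=-\kappa_j$. Here, with $\theta(y)=1+y\gamma'(y)/\gamma(y)$,
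\begin{equation}\label{eq:data}
\theta_j=\theta(y_j),\qquad H_j=\frac{(d-\theta_j)z_j^{d-2}}{\gamma(y_j)},\qquad \kappa_j=\frac{\theta'(y_j)}{\gamma(y_j)}.
\end{equation}
Put $D=|df|^2=\sum_j y_j^{d-1}/\gamma(y_j)$, and write $e_a^j$ for the components of $e_a$. The Gauss equation for $Y$ and Proposition \ref{pr:quot} give
\begin{equation}\label{eq:bisec}
R_{a\bar ab\bar b}=\frac{\theta_{a\bar a}\theta_{b\bar b}+|\theta_{a\bar b}|^2}{\Phi}-\sum_j\kappa_j|e^j_a|^2|e^j_b|^2-|h_{ab}|^2,
\end{equation}
where $\theta_{a\bar b}=\sum_j\theta_je_a^j\overline{e_b^j}$ and $h_{ab}=D^{-1/2}\sum_jH_je_a^je_b^j$.

Let $t=\sum_a\theta_{a\bar a}$. The space $T^\perp\subset\C^N$ is spanned by $\xi$ and the normal vector of $Y$. These two vectors are orthogonal, because $df(\xi)=0$ on $Y$. Consequently
\begin{equation}\label{eq:t}
t=\sum_j\theta_j\tau_j,\qquad \tau_j:=\sum_a|e_a^j|^2=1-\frac{y_j\gamma(y_j)}{\Phi}-\frac{y_j^{d-1}}{\gamma(y_j)D},
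\end{equation}
where $0\leq\tau_j\leq1$ and $\sum_j\tau_j=n$.

\begin{prop}\label{pr:crit}
Suppose that at $p$ we have $\theta_j>0$, $\kappa_j\geq0$ and
\begin{equation}\label{eq:crit}
t\,\theta_j>\Phi\kappa_j+\frac{2\Phi}{D}|H_j|^2\qquad\text{for all }1\leq j\leq N.
\end{equation}
Then $M^n_d$ has $QB>0$ at $[p]$.
\end{prop}

\begin{proof}
Let $\{e_a\}$ be any unitary basis of $T$, and suppose that the $x_a$ are not all equal. Adding the same constant to all $x_a$ does not change $QB(x)$, so we may assume that $\sum_a\theta_{a\bar a}x_a=0$. Put $m_j=\sum_ax_a^2|e_a^j|^2$. These numbers are nonnegative and not all zero.

We estimate the terms of \eqref{eq:bisec} in turn. By the normalization of $x$,
$$ \frac12\sum_{a,b}\theta_{a\bar a}\theta_{b\bar b}(x_a-x_b)^2=t\sum_a\theta_{a\bar a}x_a^2=t\sum_j\theta_jm_j. $$
For each $j$,
$$ \frac12\sum_{a,b}|e_a^j|^2|e_b^j|^2(x_a-x_b)^2=\tau_jm_j-\Big(\sum_ax_a|e_a^j|^2\Big)^2\leq m_j. $$
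Finally, Bessel's inequality gives $\sum_b|h_{ab}|^2\leq D^{-1}\sum_j|H_j|^2|e_a^j|^2$, and therefore
$$ \frac12\sum_{a,b}|h_{ab}|^2(x_a-x_b)^2\leq2\sum_{a,b}|h_{ab}|^2x_a^2\leq\frac2D\sum_j|H_j|^2m_j. $$
Discarding the nonnegative terms that contain $|\theta_{a\bar b}|^2$, we obtain
$$ \frac12QB(x)\geq\sum_jm_j\Big(\frac{t\theta_j}{\Phi}-\kappa_j-\frac{2|H_j|^2}{D}\Big)>0. \qedhere $$
\end{proof}

\section{The curvature tensor of the Fermat cubic}

In this section $d=3$ and $n\geq5$. We choose
$$ \gamma(y)=(1+y)^{1/2},\qquad c=\frac{10}{9}N, $$
and we fix a point $p=(z_1,\ldots,z_N)\in Y$ with $\mu(p)=c$. It is convenient to use the variables
$$ U_j=(1+y_j)^{3/2}\geq1,\qquad \la_j=\frac{y_j}{1+y_j}=1-U_j^{-2/3}\in[0,1). $$
Since $\mu=\frac23\sum_j(U_j-1)$, the equation $\mu(p)=c$ becomes
\begin{equation}\label{eq:level}
\sum_jU_j=NU_0,\qquad U_0:=\frac83.
\end{equation}
The quantities \eqref{eq:data} that determine the curvature are now
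\begin{equation}\label{eq:cubic}
\theta_j=1+\frac{\la_j}2,\qquad \kappa_j=\frac12(1-\la_j)^{5/2},\qquad |H_j|^2=\frac14\la_j(4-\la_j)^2.
\end{equation}
Moreover $y_j\gamma(y_j)=U_j\la_j$ and $y_j^2/\gamma(y_j)=U_j\la_j^2$. So $\Phi=\sum U_j\la_j$ and $D=\sum U_j\la_j^2$, and \eqref{eq:t} reads
\begin{equation}\label{eq:t3}
2t=2n+\sum_j\la_j-\alpha-\beta,\qquad \alpha:=\frac D\Phi,\qquad\beta:=\frac1D\sum_jU_j\la_j^3.
\end{equation}
Note also that $t\geq n$, because every $\theta_j$ is at least $1$.

To apply \eqref{eq:crit} we need an upper bound for $\Phi$ and a lower bound for $t\alpha$.

\begin{lemma}\label{le:Phi}
We have $\Phi<2n$. If $n=5$, then $\la_j<\frac34$ for all $j$.
\end{lemma}

\begin{proof}
The function $G(r)=(1+r^{2/3})^{3/2}-1$ vanishes at $0$, and its derivative $(1+r^{-2/3})^{1/2}$ is positive and decreasing. So $G$ is increasing and subadditive on $[0,\infty)$. We have $U_j-1=G(|z_j|^3)$, and the equation of the cubic gives $|z_j|^3\leq\sum_{i\neq j}|z_i|^3$. Hence $U_j-1\leq\sum_{i\neq j}(U_i-1)$. By \eqref{eq:level}, this means that
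$$ U_j\leq W:=1+\frac{5N}6,\qquad\text{where}\quad\sum_i(U_i-1)=2(W-1). $$
For $n=5$ we get $U_j\leq\frac{41}6<8$, and so $\la_j<\frac34$.

The cube root is concave, so on $[1,W]$ it lies above its chord:
$$ U_j^{1/3}-1\geq\frac{W^{1/3}-1}{W-1}\,(U_j-1). $$
Summing over $j$ gives $\sum_j(U_j^{1/3}-1)\geq2(W^{1/3}-1)$. Thus
$$ \Phi=\sum_j(U_j-U_j^{1/3})\leq2(W-W^{1/3}). $$
Since $W\geq\frac{41}6>(\frac{11}6)^3$, we conclude that $\Phi<2(W-\frac{11}6)=\frac53(n+1)\leq2n$.
\end{proof}

Let $\ell=1-U_0^{-2/3}=1-\frac14\sqrt[3]{9}$. This is the common value of the $\la_j$ when all the $|z_j|$ are equal. From $2^3<9<2.082^3$ we get
\begin{equation}\label{eq:ell}
0.4795<\ell<\frac12,\qquad \ell+\frac{\ell^2}2>0.594.
\end{equation}
The next lemma says that $t\alpha$ is smallest when the $|z_j|$ are equal.

\begin{lemma}\label{le:ta}
We have $t\alpha\geq n\big(\ell+\frac12\ell^2\big)$.
\end{lemma}

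\begin{proof}
Put $q_j=\la_j-\ell$ and $\delta=\alpha-\ell$. Then $\Phi\delta=\sum U_j\la_jq_j$. The function $U\mapsto U-U^{1/3}$ is convex, so \eqref{eq:level} gives $\sum U_j\la_j\geq NU_0\ell$, that is, $\sum U_jq_j\geq0$. Therefore
\begin{equation}\label{eq:var}
\Phi\delta=\sum_jU_jq_j^2+\ell\sum_jU_jq_j\geq\sum_jU_jq_j^2 .
\end{equation}
In particular $\delta\geq0$ and $\alpha\geq\ell$. We shall bound the terms of \eqref{eq:t3} by means of $\delta$.

We begin with $\beta$. Using $\la_j<1$ and \eqref{eq:var}, we find
$$ D(\beta-\ell)=\sum_jU_j\la_j^2q_j=\sum_jU_j\la_jq_j^2+\ell\,\Phi\delta\leq(1+\ell)\Phi\delta. $$
Since $D=\alpha\Phi\geq\ell\Phi$, it follows that
\begin{equation}\label{eq:beta}
\beta-\ell\leq\Big(1+\frac1\ell\Big)\delta.
\end{equation}

Next we treat $\sum\la_j$. For a fixed $j$, write $U_j=u^3$ and $U_0=v^3$. Then $u\geq1$, $v>\frac43$ and $q_j=v^{-2}-u^{-2}$. We have
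\begin{align*}
-q_j+\frac{2(U_j-U_0)}{3v^5}&=\frac{(u-v)^2(2u^3+4u^2v+6uv^2+3v^3)}{3u^2v^5}\\
&\leq\frac{(u-v)^2(u+v)^2(2u+3v)}{3u^2v^5}\\
&=\Big(\frac2{3v}+\frac1u\Big)U_jq_j^2\ \leq\ \frac32U_jq_j^2.
\end{align*}
Sum over $j$, and use \eqref{eq:level}, \eqref{eq:var} and Lemma \ref{le:Phi}. The result is
\begin{equation}\label{eq:sumq}
-\sum_jq_j\leq\frac32\Phi\delta\leq3n\delta.
\end{equation}

Substituting \eqref{eq:beta} and \eqref{eq:sumq} into \eqref{eq:t3}, we obtain
$$ 2t=2n+n\ell+\sum_jq_j-\delta-(\beta-\ell)\geq2n+n\ell-\Big(3n+2+\frac1\ell\Big)\delta. $$
Since $\ell<\frac12$, we have $(2n-1)/\ell>4n-2\geq3n+2$. Hence
$$ t\geq n\Big(1+\frac\ell2-\frac\delta\ell\Big). $$
If $\delta\leq\frac12\ell^2$, we multiply by $\alpha=\ell+\delta$ and get
$$ t\alpha\geq n\Big(\ell+\frac{\ell^2}2+\delta\Big(\frac\ell2-\frac\delta\ell\Big)\Big)\geq n\Big(\ell+\frac{\ell^2}2\Big). $$
If $\delta>\frac12\ell^2$, the same bound follows from $t\geq n$.
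\end{proof}

\section{Positivity of the quadratic bisectional curvature}

We now show that the metric of \S3 has $QB>0$ on $M^n_3$ for all $n\geq5$. Fix $j$ and write $\la=\la_j$. After division by $t$, the inequality \eqref{eq:crit} becomes, by \eqref{eq:cubic},
$$ 1+\frac\la2>\frac{\Phi}{2t}(1-\la)^{5/2}+\frac{\la(4-\la)^2}{2t\alpha}. $$
Lemma \ref{le:Phi} gives $\Phi<2n\leq2t$, and we have $\la<1$. So it is enough to prove that
$$ \Theta:=1+\frac\la2-(1-\la)^{5/2}-\frac{\la(4-\la)^2}{2t\alpha}\geq0. $$
The identity
$$ 1+\frac\la2-\frac{\la(4-\la)^2}6=(1-\la)^2\Big(1-\frac\la6\Big) $$
and the inequality $(1-\la)^{1/2}\leq1-\frac\la2$ give
\begin{equation}\label{eq:Theta}
\Theta\geq\frac{\la(1-\la)^2}3-\Big(\frac1{2t\alpha}-\frac16\Big)\la(4-\la)^2.
\end{equation}
By Lemma \ref{le:ta} and \eqref{eq:ell}, we have $t\alpha>0.594\,n$.

If $n\geq6$, then $t\alpha>3$, and \eqref{eq:Theta} shows that $\Theta\geq0$.

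If $n=5$, then $t\alpha>2.97$, so $\frac1{2t\alpha}-\frac16<\frac1{594}$. In this case Lemma \ref{le:Phi} gives $\la<\frac34$, and hence $4-\la<13(1-\la)$. Therefore
$$ \Theta\geq\la(1-\la)^2\Big(\frac13-\frac{169}{594}\Big)\geq0. $$

By Proposition \ref{pr:crit}, the metric has $QB>0$ at every point. This is the existence part of the Main Theorem. The converse is proved in \S5.

\begin{proof}[Proof of the Corollary]
By Proposition \ref{pr:quot}, $\omega$ is a K\"ahler form on all of $\PP^{n+1}$, and its restriction to a smooth cubic varies smoothly with the cubic. The condition $QB>0$ only has to be tested on the compact set of unitary frames and of unit vectors $x$ with $\sum x_a=0$. It therefore holds on all cubics near $M^n_3$.

By the Lefschetz theorem these cubics are simply-connected and have $b_2=1$. The de Rham theorem then shows that every K\"ahler metric on them is locally irreducible. A smooth hypersurface of degree at least $3$ and dimension at least $3$ has a finite automorphism group \cite{MM}, so none of them is a $C$-space. The number of moduli is $\binom{n+4}3-(n+2)^2=\binom{n+2}3$.
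\end{proof}

The line $\{[r:-r:s:-s:0:\cdots:0]\}$ in $M^n_3$ has as its normal bundle the kernel of $(r^2,s^2,0,\ldots,0):\OO(1)^{\oplus n}\to\OO(3)$. This kernel is $\OO(-1)\oplus\OO(1)^{\oplus(n-2)}$. Thus the tangent bundle of $M^n_3$ is not nef, as stated in \S1.

\begin{proof}[Proof of the first assertion of Theorem A]
Take $\gamma=1$. Then $\theta_j=1$, $\kappa_j=0$, $t=n$ and $|H_j|^2=(d-1)^2y_j^{d-2}$. Also $\Phi=\sum y_j$ and $D=\sum y_j^{d-1}$. Put $\epsilon=1/(d-1)$. We have $y_j^{d-2}\leq D^{1-\epsilon}$, and H\"older's inequality gives $\Phi\leq N^{1-\epsilon}D^{\epsilon}$. Since $N<2n$,
$$ \frac{2\Phi}D|H_j|^2\leq2(d-1)^2N^{1-\epsilon}<4(d-1)^2n^{1-\epsilon}. $$
The right hand side is at most $n$ when $n\geq(2d-2)^{2d-2}$, so Proposition \ref{pr:crit} applies.
\end{proof}

\begin{remark}\label{rem:FS}
Let $d=3$ and $\gamma=1$. Consider the point $p=(1,1,1,-r,\ldots,-r)$ of $Y$, where $r^3=3/(n-1)$, and take $c=\mu(p)$. Let $\zeta=e^{2\pi\sqrt{-1}/3}$. The vectors $e_1=3^{-1/2}(1,\zeta,\zeta^2,0,\ldots,0)$ and $e_2=\overline{e_1}$ are orthonormal and lie in $T$, and $\Phi|h_{12}|^2=4\Phi/D=4/r$. For $x=(1,-1,0,\ldots,0)$, formula \eqref{eq:bisec} gives $\frac12\Phi\,QB(x)\leq2n-16/r$. This is negative when $3n^3<512(n-1)$, in particular for $5\leq n\leq12$.
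\end{remark}

\section{Obstructions in low dimensions}

The arguments of this section rest on the fact that curvature increases on passing to a quotient bundle. Ni, Wang and Zheng \cite{NWZ} applied this to curves and divisors under positive orthogonal Ricci curvature; see also \cite{Wang} for divisors in the nonnegative case. The condition $QB>0$ lets us use submanifolds of any dimension.

\begin{prop}\label{pr:sub}
Let $(M^n,\omega)$ be a K\"ahler manifold with $QB>0$. Let $S\subset M$ be a compact complex submanifold of dimension $k$, where $0<k<n$, with normal bundle $\mathcal N$. Then $\int_Sc_1(\mathcal N)\wedge\omega^{k-1}>0$.
\end{prop}

\begin{proof}
The class $2\pi c_1(\mathcal N)$ is represented by the difference of the Ricci forms of $M$ and $S$. Choose a unitary frame whose first $k$ vectors are tangent to $S$. By the Gauss equation, the trace of this difference over $S$ is
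$$ \sum_{a\leq k<b}R_{a\bar ab\bar b}+|\mathrm{II}|^2, $$
where $\mathrm{II}$ is the second fundamental form. The sum equals $\frac12QB(x)$ for the vector $x$ whose first $k$ entries are $1$ and whose other entries are $0$. So the trace is positive everywhere.
\end{proof}

Let $n\geq2$ and $k=\lfloor n/2\rfloor$, and choose $\zeta$ with $\zeta^d=-1$. The equations $z_{2i}=\zeta z_{2i-1}$ for $1\leq i\leq k+1$, together with $z_N=0$ if $n$ is odd, define a linear space $\PP^k\subset M^n_d$. Its normal bundle has degree
$$ (n+2-d)-(k+1)=\lceil n/2\rceil+1-d. $$
If $M^n_d$ has a K\"ahler metric with $QB>0$, this degree is positive by Proposition \ref{pr:sub}, and so $n\geq2d-1$. This finishes the proof of Theorem A. Taking $d=3$, it also finishes the proof of the Main Theorem.

For Theorem B we have to allow equality in the curvature condition.

\begin{prop}\label{pr:curve}
Let $M^n$, $n\geq2$, be a Fano manifold with $b_2=1$ that carries a K\"ahler metric with $QB\geq0$. Then $-K_M\cdot C\geq3$ for every rational curve $C\subset M$.
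\end{prop}

\begin{proof}
Let $\phi:\PP^1\to M$ be the normalization of $C$, and let $L\subset\phi^*TM$ be the line subbundle generated by the image of $d\phi$. Then $\deg L\geq2$, with equality only if $\phi$ is an immersion. Give $E=\phi^*TM/L$ the quotient metric. Its curvature is the sum of two Hermitian forms on $L^\perp$. One is nonnegative and comes from the second fundamental form of $L$. The other is $|\phi'|^2R(e_1,\bar e_1,\cdot,\bar\cdot)$, where $e_1$ is a unit vector in $L$, and its trace is $\frac12|\phi'|^2\,QB(1,0,\ldots,0)\geq0$. Hence $\deg E\geq0$ and $-K_M\cdot C\geq2$.

Suppose that $-K_M\cdot C=2$. Then $\phi$ is an immersion, the second fundamental form of $L$ vanishes, and $QB(1,0,\ldots,0)=0$ for every unitary frame with $e_1\in L$. It follows that
$$ 0\leq QB(1,\varepsilon,0,\ldots,0)=-4\varepsilon R_{1\bar12\bar2}+O(\varepsilon^2) $$
for all real $\varepsilon$, so $R_{1\bar12\bar2}=0$. As $e_2$ is an arbitrary unit vector in $L^\perp$, the bundle $E$ is flat, and hence trivial. Thus every rational curve of anticanonical degree $2$ has $\phi^*TM\cong\OO(2)\oplus\OO^{\oplus(n-1)}$. In particular it is free.

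We now use the basic properties of families of rational curves \cite[\S\S II.2--II.3]{Ko}. Let $V$ be a component of the normalized space of rational curves on $M$ that contains $C$, and let $\mathcal U\to V$ be the universal $\PP^1$-bundle. There are no rational curves of smaller degree, so $V$ is projective. All members of $V$ are free, so $V$ is smooth of dimension $-K_M\cdot C+n-3=n-1$, and the evaluation map $\mathcal U\to M$ is a submersion. Since $\dim\mathcal U=n$, this map is a covering. It is an isomorphism because Fano manifolds are simply-connected. Then $M$ is a $\PP^1$-bundle over a projective manifold of positive dimension, which contradicts $b_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The case $n=1$ is trivial. For $n\geq2$, the manifold is Fano with $b_2=1$ by the result of Chau and Tam \cite{CT1} recalled in \S1. If $n=2$, it is therefore $\PP^2$. If $n=3$, Proposition \ref{pr:curve} shows that every rational curve has anticanonical degree at least $3$. A Fano manifold on which every rational curve has anticanonical degree at least the dimension is a projective space or a quadric \cite{Mi,DH}. Hence the manifold is $\PP^3$ or $\mathbb{Q}^3$.
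\end{proof}

\end{document}
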